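\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fri}{\mathfrak{i}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\hL}{\widehat{\Lambda}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{exmp}{Example}
\newcommand{\claim}[1]{\medskip\noindent\underline{\textbf{Claim #1:}}\ }

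\begin{document}

\begin{center}
\textbf{ELEMENTARY DIVISORS OF JACOBIANS IN IWASAWA TOWERS OF GRAPHS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract}
The Jacobian of a finite connected graph is a finite abelian group. The known Iwasawa-type formulas for towers of graphs give the order of its Sylow $p$-subgroup; here we study the group itself. In a $\ZZ_p$-tower we determine this group up to isomorphism at every large level $m$. In a $\ZZ_p^d$-tower with $d\ge2$ we find the number of its cyclic summands of order $p^k$ up to an error $O(p^{(d-1-1/d)m})$, uniformly in $k$. Branching is allowed, and nothing is assumed about the $\mu$-invariant. An example over the Heisenberg group shows that even the leading term of the order formula fails for a nonabelian voltage group.

\section{Introduction}

The Jacobian $\J(X)$ of a finite connected graph $X$ (loops and multiple edges are allowed) is the torsion subgroup of the cokernel of its Laplacian. The order of $\J(X)$ counts spanning trees and is a determinant. Its decomposition into cyclic groups is a Smith normal form, which is a much finer invariant. This paper concerns that decomposition for the Sylow $p$-subgroups $\J_p(X_m)$ in a tower of covers of $X$.

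Iwasawa \cite{Iw} proved that the $p$-class groups in a $\ZZ_p$-extension of a number field eventually have order $p^{\mu p^m+\lambda m+\nu}$. Gonet \cite[Theorem 1]{Go} and, independently, McGown and Valli\`eres \cite{MV} obtained the same formula for $|\J_p(X_m)|$ in a $\ZZ_p$-tower of graphs. For $\ZZ_p^d$-towers, DuBose and Valli\`eres \cite{DV} and Kleine and M\"uller \cite{KM} showed that $\ord_p|\J_p(X_m)|$ is eventually a polynomial in $p^m$ and $m$ with rational coefficients. Branched towers were treated by Gambheera and Valli\`eres \cite{GV} for $d=1$, by Kundu and M\"uller \cite{KuM} up to an error term, and in full by Kataoka \cite{Ka}.

\medskip
\noindent Our Main Theorem passes from the order to the group, in the generality of \cite{Ka}.

\begin{Theorem}\label{main}
Let
$$X=X_0\leftarrow X_1\leftarrow X_2\leftarrow\cdots$$
be a voltage $\ZZ_p^d$-tower, possibly branched (Definition \ref{tower}), with every $X_m$ connected. Let $\lambda$ and $a_1,a_2,\dots$ be the nonnegative integers of Definition \ref{invariants}; almost all $a_k$ are zero.
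\begin{enumerate}
\item[(1)] If $d=1$, there are integers $c_1,\dots,c_\lambda$ and integers $b_1,b_2,\dots$, almost all zero, such that for all large $m$
$$\J_p(X_m)\;\cong\;\bigoplus_{k\ge1}(\ZZ/p^k\ZZ)^{a_kp^m+b_k}\;\oplus\;\bigoplus_{i=1}^{\lambda}\ZZ/p^{m+c_i}\ZZ .$$
\item[(2)] If $d\ge2$, there are integers $c_1,\dots,c_\lambda$ and real numbers $b_k=O(p^{-k/d})$ such that the number of cyclic summands of $\J_p(X_m)$ of order exactly $p^k$ is
$$a_kp^{dm}+\big(b_k+\#\{i: m+c_i=k\}\big)p^{(d-1)m}+O\big(p^{(d-1-1/d)m}\big).$$
The implied constant is independent of $m$ and of $k\ge1$.
\end{enumerate}
\end{Theorem}

Taking orders in (1) gives the theorems of \cite{Go,MV,GV}, with $\mu=\sum ka_k$ and $\nu=\sum kb_k+\sum c_i$. It also gives the exact rank, for which \cite{Go} has a criterion of boundedness. Part (2) says that the exponents of the cyclic summands gather in two places: near $0$, with a limiting distribution that decays exponentially, and at the values $m+c_i$. For unbranched towers it recovers the three leading coefficients of the order polynomial and explains the third (Corollary \ref{cor}). It is an asymptotic statement and does not recover the lower coefficients. The $b_k$ in (2) are given as limits, and we do not claim that the error term is optimal.

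The closest earlier results come from number theory. When $d=1$ and $\mu=0$, Grandet and Jaulent \cite{GJ} obtained a decomposition like (1) for class groups. For general $d$, Monsky studied the rank through Hilbert--Kunz functions \cite{Mo2}, and found the order of the class group up to $O(mp^{(d-2)m})$ in the exponent \cite{Mo3}. Recently Souza \cite{So} has approached the order formula for $d=1$ through rank functions and lengths modulo powers of $p$, which is close in spirit to our proof of (1). The $p$-primary structure of one special family, the rectangular sandpile rings, is studied in \cite{Rect}. We know of no earlier result that locates the elementary divisors in a general $\ZZ_p^d$-tower. From Cuoco and Monsky \cite{CM} we take the notion of a structure on an Iwasawa module and the role of the elements $\sigma-1$. Lemma \ref{pure} is a variant of a theorem of Huneke, McDermott and Monsky \cite{HMM}, and Lemma \ref{count} is a form of the rigidity found by Monsky \cite{Mo1} and Chai \cite{Ch}. We include proofs of both lemmas.

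Section \ref{prelim} fixes terminology. In Section \ref{iwa} we attach an Iwasawa module to the tower and estimate the lengths of its quotients modulo $p^k$, allowing $k$ to grow with $m$. The Main Theorem follows, and the paper ends with a corollary and two examples.

\section{Preliminaries}\label{prelim}

Section \ref{towers} defines towers and their invariants. Section \ref{counting} explains how cyclic summands will be counted.

\subsection{Voltage Towers and Their Laplacians}\label{towers}

Each edge of a graph gives two opposite directed edges $e,\bar e$, and $e$ runs from $e^-$ to $e^+$. The Laplacian is the endomorphism $v\mapsto\sum_{e^-=v}(v-e^+)$ of the free abelian group on the vertices. For a connected graph $X$ its cokernel is $\ZZ\oplus\J(X)$.

Fix a prime $p$ and a multiplicative group $\Gamma\cong\ZZ_p^d$. Put
$$\Gamma_m=\Gamma/\Gamma^{p^m},\qquad \Lambda=\ZZ_p[[\Gamma]],\qquad \Omega=\Lambda/p\Lambda,\qquad I_m=\ker(\Lambda\to\ZZ_p[\Gamma_m]).$$
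A basis $\gamma_i=1+T_i$ of $\Gamma$ identifies $\Lambda$ with $\ZZ_p[[T_1,\dots,T_d]]$. For a decomposition $\Gamma=\Gamma'\times\langle\gamma\rangle$ with $\langle\gamma\rangle\cong\ZZ_p$, we write $\Lambda',\Omega',I'_m$ for the corresponding objects of $\Gamma'$.

\begin{definition}\label{tower}
Let $\alpha$ assign an element of $\Gamma$ to each directed edge of $X$, with $\alpha(\bar e)=\alpha(e)^{-1}$. Let $H_v$ be a closed subgroup of $\Gamma$ for each vertex $v$. The graph $X_m$ has vertices $(gH_v,v)$ and directed edges $(g,e)$, for $g\in\Gamma_m$. The edge $(g,e)$ runs from $(gH_{e^-},e^-)$ to $(g\alpha(e)H_{e^+},e^+)$, and its opposite is $(g\alpha(e),\bar e)$. The $X_m$ form a voltage $\ZZ_p^d$-tower, which is unbranched if every $H_v$ is trivial.
\end{definition}

The towers of \cite{Go} are unbranched with $d=1$. We assume throughout that every $X_m$ is connected. Let $L(v)=\sum_{e^-=v}(v-\alpha(e)e^+)\in\bigoplus_w\Lambda w$, and let $L^u$ be the square submatrix of $L$ indexed by the vertices with $H_v=1$. Put
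$$\Theta=\det L^u\cdot\prod_{H_v=\langle h_v\rangle\cong\ZZ_p}(h_v-1).$$
We show in Proposition \ref{module} that $\Theta\ne0$. In an unbranched tower $\Theta=\det L$ is the reduced Stickelberger element of \cite{Go}.

\begin{definition}\label{invariants}
Let $a_k$ be the number of elementary divisors of $L^u$ equal to $p^k$ over the discrete valuation ring $\Lambda_{(p)}$. Put $\mu=\sum ka_k$ and write $\Theta=p^\mu\Theta_0$. An irreducible $P\in\Omega$ is special if $(P)=(\sigma-1)$ for some $\sigma\in\Gamma\setminus\Gamma^p$. Let $l_0$ be the number of special factors of $\Theta_0\bmod p$, with multiplicity. Put $\lambda=l_0-1$ if $d=1$, and $\lambda=l_0$ if $d\ge2$.
\end{definition}

\subsection{Counting Cyclic Summands}\label{counting}

Let $A$ be a finitely generated $\ZZ_p$-module. Write $\ell(A)$ for its length and $\rk A$ for its least number of generators; $\rk$ does not increase on passing to a submodule. Put
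$$r_k(A)=\rk(p^{k-1}A)=\ell(A/p^kA)-\ell(A/p^{k-1}A).$$
Then $A$ has exactly $r_k(A)-r_{k+1}(A)$ cyclic summands of order $p^k$. For a submodule $S$ we have $p^{k-1}(A/S)\cong p^{k-1}A/(S\cap p^{k-1}A)$, so
\begin{equation}\label{interlace}
0\le r_k(A)-r_k(A/S)\le\rk S .
\end{equation}

From now on $q=p^m$, the level $m$ is large, and all $\Lambda$-modules are finitely generated unless they are localizations or completions. Implied constants and thresholds for $m$ never depend on $m$, or on the exponents $k$ and $a$ used below. We put $\ell_m(N)=\ell(N/I_mN)$. Since $I_m\Omega=(T_1^q,\dots,T_d^q)$, a fixed module $N$ killed by a power of $p$ satisfies $\ell_m(N)=O(q^{\dim N})$. For $d\ge2$ we call a quantity \emph{negligible} if it is $O(m^4q^{d-2})$, and we write $x\approx y$ if $x-y$ is negligible.

\section{Voltage Towers and Iwasawa Modules}\label{iwa}

In Section \ref{modtower} we express the groups $\J_p(X_m)$ through a single $\Lambda$-module. Section \ref{estimates} contains the estimates for such modules, and Section \ref{mainproof} proves Theorem \ref{main}.

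\subsection{The Module of a Tower}\label{modtower}

\begin{definition}
A structure on a torsion $\Lambda$-module $M$ consists of a level $m_1$, a finite set $\cS\subset\Gamma\setminus\Gamma^p$ whose elements generate distinct closed subgroups, and submodules $Y_\sigma\supseteq\omega_\sigma M$ for $\sigma\in\cS$. Here $\omega_\sigma=\sigma^{p^{m_1}}-1$. For $m\ge m_1$ put
$$\nu_{\sigma,m}=\frac{\sigma^{q}-1}{\omega_\sigma},\qquad A_m=M\Big/\Big(I_mM+\sum_{\sigma\in\cS}\nu_{\sigma,m}Y_\sigma\Big).$$
\end{definition}

Two changes do not affect $A_m$ for large $m$. We may \emph{raise the level} to $m'>m_1$, replacing $Y_\sigma$ by $\nu_{\sigma,m'}Y_\sigma$. We may also add a new $\sigma$ to $\cS$, with $Y_\sigma=\omega_\sigma M$. Note that $\nu_{\sigma,m}\in(p,\sigma-1)^{m-m_1}$.

\begin{proposition}\label{module}
There is a torsion $\Lambda$-module $M$, with a structure, such that the following hold.
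\begin{enumerate}
\item[(1)] $M$ has characteristic element $\Theta$, and $M_{(p)}\cong\bigoplus_k(\Lambda_{(p)}/p^k)^{a_k}$. No nonzero pseudo-null submodule of $M$ is killed by $p$.
\item[(2)] $\ZZ_p\oplus\J_p(X_m)\cong A_m/S_m$, where $S_m=0$ if $d=1$ or the tower is unbranched, and $\rk S_m=O(q^{d-2})$ otherwise.
\item[(3)] If $d\ge2$, every $M/Y_\sigma$ is pseudo-null. This remains true after the two changes above.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the module of \cite{GV,Ka}. Let $M$ be the quotient of $\bigoplus_v\ZZ_p[[\Gamma/H_v]]v$ by the $L(v)$ with $H_v=1$, and let $y_v\in M$ be the image of $L(v)$. Let $n_{v,m}$ be the sum of the elements of the image of $H_v$ in $\Gamma_m$. The Laplacian of $X_m$ sends $(H_v,v)$ to $n_{v,m}L(v)$. Therefore
\begin{equation}\label{pic}
\ZZ_p\oplus\J_p(X_m)\cong M\Big/\Big(I_mM+\sum_v\Lambda n_{v,m}y_v\Big).
\end{equation}

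Take a character $\chi\neq1$ of some $\Gamma_m$ that is nontrivial on every $H_v\ne1$. Over $\overline\QQ_p$, the $\chi$-part of (\ref{pic}) is zero, and it equals $\coker\chi(L^u)$. So $\det L^u\neq0$, and the snake lemma gives an exact sequence
$$0\to\bigoplus_{H_v\ne1}\ZZ_p[[\Gamma/H_v]]\to M\to\coker L^u\to0 .$$
The left term has no $p$-torsion. The right term has projective dimension at most one, hence no nonzero pseudo-null submodule. This proves (1).

If $H_v$ has rank one, it is generated by $\sigma^{p^a}$ for some $\sigma\notin\Gamma^p$, and $n_{v,m}=(\sigma^q-1)/(\sigma^{p^a}-1)$. Take $m_1$ at least as large as all these $a$. Let $Y_\sigma$ be generated by $\omega_\sigma M$ and the elements $\omega_\sigma(\sigma^{p^a}-1)^{-1}y_v$ for the vertices $v$ belonging to $\sigma$. If $H_v$ has rank at least two, then $\Lambda n_{v,m}y_v$ has image in $M/I_mM$ a quotient of $\ZZ_p[\Gamma_m/H_v]$, which has rank $O(q^{d-2})$. This proves (2).

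For (3), a height one prime in the support of $M/Y_\sigma$ would be generated by a cyclotomic factor of $\omega_\sigma$. At least $q^{d-1}$ characters $\chi$ of $\Gamma_m$ kill this factor, and each of them occurs in $M/Y_\sigma$. All but $O(q^{d-2})$ of them have $\chi(\omega_{\sigma'})\ne0$, and so $\chi(\nu_{\sigma',m})=0$, for every other $\sigma'\in\cS$. These characters occur in $A_m\otimes\overline\QQ_p$. But that space has dimension $O(q^{d-2})$ by (2).
\end{proof}

\subsection{Estimates for Iwasawa Modules}\label{estimates}

\subsubsection{Modules Killed by a Power of $p$}

Call a module killed by a power of $p$ \emph{pure} if every element of $\Lambda\setminus p\Lambda$ acts injectively on it.

\begin{Lemma}\label{pure}
Let $N$ be killed by a power of $p$, and let $\mu(N)$ be the length of $N_{(p)}$. Let $\fri$ be either $I_m$, or $(\nu_{\sigma,m},I'_m)$ where $\Gamma=\Gamma'\times\langle\sigma\rangle$. Then
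$$\ell(N/\fri N)-\mu(N)\,\ell(\Omega/\fri\Omega)\qquad\text{and}\qquad\ell\big(\Tor_1^\Lambda(N,\Lambda/\fri)\big)$$
are $O(q^{d-1})$. If $N$ is pure and $d\ge2$, they are $O(q^{d-2})$.
\end{Lemma}

\begin{proof}
Filter $N$ by the submodules $N[p^j]$. The graded pieces embed in $N[p]$, so we may assume that $N$ is an $\Omega$-module, torsion-free in the pure case. Since $\Lambda/\fri$ is $\ZZ_p$-free, $\Tor$ may be computed over $\Omega$.

Write $x(N)$ for the first quantity. An exact sequence $0\to N_1\to\Omega^n\to N\to0$ gives $\ell(\Tor_1)=x(N)+x(N_1)$. As this is nonnegative and $N_1$ is torsion-free, it suffices to bound $x$ from above. A free submodule of $N$ of full rank has torsion quotient, which gives $x(N)\le O(q^{d-1})$.

If $N\ne0$ is torsion-free, it has a free submodule whose quotient is isomorphic to a nonzero ideal $\fb$ \cite[VII, \S4.9, Theorem 6]{Bo}, and $x(N)\le x(\fb)$. Since $\Omega$ is factorial, we may assume that $\fb=\Omega$, in which case we are done, or that $\fb$ contains coprime nonunits $y,z$. Then $\fb/(y,z)$ has dimension at most $d-2$, and $(y,z)\cong\Omega^2/\Omega(z,-y)$. So $x((y,z))$ is the length of the annihilator of $(y,z)$ in $\Omega/\fri\Omega$. This ring is Gorenstein, so that length equals $\ell(\Omega/(\fri,y,z))=O(q^{d-2})$.
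\end{proof}

\subsubsection{Irreducible Elements of $\Omega$}

\begin{Lemma}\label{coords}
Let $P\in\Omega$ be a nonzero nonunit. There is a decomposition $\Gamma=\Gamma'\times\langle\gamma\rangle$ such that, with $t=\gamma-1$, the element $P$ is a unit multiple of a distinguished polynomial in $\Omega'[t]$. If $P$ is irreducible, this polynomial can be taken to be separable.
\end{Lemma}

\begin{proof}
Suppose that $P$ is irreducible and that $(P)$ is stable under every $\partial/\partial T_i$. These derivations and $\Omega$ generate all $\Omega^p$-linear endomorphisms of $\Omega$. So the coordinates of $P$ in the monomial basis over $\Omega^p$ lie in $(P)$. Being $p$-th powers, they lie in $(P^p)$, and then $P\in(P^p)$, which is absurd. Thus in the irreducible case we may assume $\partial P/\partial T_d\notin(P)$.

A nonzero power series has finitely many prime factors. Hence the successive substitutions $T_i=T_d^{p^{n_i}}$, for $i<d$ and suitably large $n_i\geq1$, leave $P$ nonzero. Let $\Gamma'$ be generated by the $\gamma_i\gamma_d^{-p^{n_i}}$, put $\gamma=\gamma_d$, and apply Weierstrass preparation. The derivation $\partial/\partial T_d$ kills $\Gamma'$, so it equals $\partial/\partial t$. This gives separability.
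\end{proof}

\begin{Lemma}\label{count}
Let $d\ge2$, and let $F\in\Lambda$ lift an irreducible $P\in\Omega$ that is not special. Then only $O(p^{(d-2)j})$ characters $\psi$ of $\Gamma_j$ satisfy $\ord_p\psi(F)\ge1$.
\end{Lemma}

\begin{proof}
First let $\fa$ be any proper ideal of $\Omega$. We show by induction on $d$ that $O(p^{j\dim\Omega/\fa})$ characters of $\Gamma_j$ kill $\fa$ modulo $p$. This is clear if $\fa=0$. Otherwise, by Lemma \ref{coords}, $\fa$ contains a distinguished polynomial in $\Omega'[t]$, of degree $n$ say, and $\Omega'/(\fa\cap\Omega')$ has the same dimension as $\Omega/\fa$. Once $\psi|_{\Gamma'}$ is fixed, $\psi(t)$ must agree with one of $n$ roots to valuation at least $1/n$. Only finitely many $p$-power roots of unity $\zeta$ have $\ord_p(\zeta-1)\ge1/n$, so there are boundedly many choices for $\psi(\gamma)$. This completes the induction.

For $u\in\ZZ_p^\times$ let $[u]$ be the automorphism $\gamma\mapsto\gamma^u$. Since $\psi([u]F)$ is conjugate to $\psi(F)$, the characters in the lemma kill $(P,[u]P)$ modulo $p$. We are done unless $(P)$ is stable under every $[u]$. We assume that it is, and show that $P$ is special.

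Let $R=\Omega/(P)$. Choose a discrete valuation $v$ on its fraction field whose valuation ring dominates $R$. The ideals $R_a=\{v\ge a\}$ are open and have intersection zero. Lifting $\FF_p$-bases of the $R_a/R_{a+1}$ gives a topological basis $(x_\beta)$ of $R$. Write the image of $P$ under $\Omega\to R\mathbin{\widehat\otimes}R$, $\gamma\mapsto\gamma\otimes\gamma$, as $\sum x_\beta\otimes z_\beta$. Applying $x\otimes z\mapsto xz^{p^j}$ gives
$$\sum x_\beta z_\beta^{p^j}=[1+p^j]P=0\quad\text{in }R,\qquad\text{for all }j\ge1 .$$
Suppose some $z_\beta\ne0$. Among the indices minimizing $v(z_\beta)$, keep the finitely many that minimize $v(x_\beta)$. For large $j$ these give the terms of least valuation. So their leading coefficients satisfy $\sum\bar x_\beta\bar z_\beta^{p^j}=0$ in the residue field of $v$, for all large $j$. Taking $j=J-i$ and raising to the power $p^i$, we get $\sum\bar x_\beta^{p^i}\bar z_\beta^{p^J}=0$ for as many $i=0,1,\dots$ as we like. The $\bar x_\beta$ are independent over $\FF_p$, so their Moore determinant is nonzero. Hence $\bar z_\beta=0$, a contradiction. Thus $P$ maps to $0$ in $R\mathbin{\widehat\otimes}R$.

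Now $\Omega$ is dual to the ring of locally constant functions $\Gamma\to\FF_p$. By what we just proved, the functions orthogonal to $(P)$ form a subring, and this subring is stable under translation. It is proper, so by the Stone--Weierstrass theorem it does not separate points. Hence some $\sigma_1\ne1$ fixes all its elements, that is, $\sigma_1-1\in(P)$. Write $\sigma_1=\sigma^{p^a}$ with $\sigma\notin\Gamma^p$. Then $P$ divides $(\sigma-1)^{p^a}$, so $P$ is special.
\end{proof}

\subsubsection{Modules Without $p$-Torsion}\label{local}

In this subsection $d\ge2$, and $W$ is a module without $p$-torsion that is killed by some $f\notin p\Lambda$.

For each irreducible $P\in\Omega$ fix coordinates as in Lemma \ref{coords}, and a monic lift $F\in\Lambda'[t]$ of the distinguished polynomial. If $P=\sigma-1$ is special, take $\gamma=\sigma$ and $F=t$. Let $F_1,\dots,F_n$ be the lifts attached to the distinct irreducible factors of $f\bmod p$. Choose $e\geq1$ with $(F_1\cdots F_n)^eW\subseteq pW$, and put
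$$\fq_i=(p,F_i),\qquad \fj_i=(p,F_i^e),\qquad G_i=\prod_{j\ne i}F_j,\qquad h=3m .$$
Then $G_i\notin\fq_i$ and $G_i^e\fj_iW\subseteq pW$. We call $\fq_i$ special if $F_i\bmod p$ is special, and we drop the index when $i$ is fixed.

\begin{Lemma}\label{neg}
\begin{enumerate}
\item[(1)] Let $A$ have boundedly many generators and be killed by $\fj^h$ and $I_m$; if $\fq$ is special, $I'_m$ may replace $I_m$. Let $g\in\Lambda\setminus\fq$ be fixed and let $u=O(m^2)$. Then $\ell(A[g^u])=\ell(A/g^uA)\approx0$. Hence submodules with $g^uA'\subseteq A''$ and $g^uA''\subseteq A'$ satisfy $\ell(A')\approx\ell(A'')$.
\item[(2)] If $N$ is a quotient of $W/(p^hW+I_mW)$, then $\ell(N)\approx\sum_i\ell(N/\fj_i^hN)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The module $A$ is finite, so the kernel and cokernel of $g^u$ have the same length. The ring $\Lambda/\fj^h$ is filtered by $O(h^2)$ quotients of $\Lambda/\fq$, and $\ell_m(\Lambda/(\fq,g))=O(q^{d-2})$. So $\ell(A/g^uA)\le u\,\ell(A/gA)=O(uh^2q^{d-2})$.

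(2) Put $N_i=N/\fj_i^hN$. Since $G_i^{eh}$ kills $N_j$ for $j\ne i$, the cokernel of $N\to\bigoplus N_i$ is a quotient of $\bigoplus N_i/G_i^{eh}N_i$. This is negligible by (1). In the other direction, $(x_i)\mapsto\sum G_i^{eh}x_i$ is a well-defined map $\bigoplus N_i\to N$. Its cokernel is killed by $p^h$ and by $g^{neh}$, where $g=\sum G_i$ lies in no $\fq_i$. So this cokernel has length at most $neh^2\,\ell_m(W/(p,g)W)=O(h^2q^{d-2})$.
\end{proof}

Fix $\fq$. Let $\hL$ be the completion of $\Lambda_\fq$, and let $\cO$ be the completion of $\Lambda'_{(p)}$. Put
$$B=\Lambda/(F)=\Lambda'[t]/(F),\qquad C=\cO[t]/(F),\qquad V=W\otimes_\Lambda\hL .$$
Both $\cO$ and $C$ are discrete valuation rings with uniformizer $p$. The module $\Lambda/\fj^h$ is finite over $\Lambda'$, and inverting $\Lambda'\setminus p\Lambda'$ in it amounts to localizing at $\fq$. Since $F^eV\subseteq pV$, it follows that
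$$(W/\fj^hW)\otimes_{\Lambda'}\Lambda'_{(p)}=V/p^hV .$$
In particular $V$ is free of finite rank over $\cO$.

We now make $C$ act on $V$, keeping track of denominators. By separability, the resultant $s_0$ of $F$ and its derivative $F'$ lies in $\Lambda'\setminus p\Lambda'$. Write $s_0=R_1F'+R_2F$ with $R_1,R_2\in\Lambda'[t]$. With $z=F/s_0^2$, Taylor's formula gives
$$F(t+s_0R_1w)=s_0^2\big(z+w-s_0R_2zw+w^2H(w)\big),\qquad H\in\Lambda'[t][w].$$
Treating $z$ as a variable, successive approximation gives a root $w(z)\in z\Lambda'[t][[z]]$ of the bracket. So $\tau=t+s_0R_1w(F/s_0^2)\in\hL$ is a root of $F$ congruent to $t$ modulo $F$. Let $\iota:C\to\hL$ be the $\cO$-algebra map $t\mapsto\tau$. Every power of $\tau$ is a power series in $F/s_0^2$ over $\Lambda'[t]$. Hence
\begin{equation}\label{iota}
\iota(x\bmod F)\equiv x\pmod{F\hL}\quad(x\in\Lambda),\qquad s_0^{2eh}\,\iota(B)\subseteq\Lambda+\fj^h\hL\quad(h\ge1).
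\end{equation}
The ring $\Lambda/\fj^h$ is filtered by free $\Omega/(P^e)$-modules, so it embeds in $\hL/\fj^h\hL$. Thus $s_0^{2eh}\iota$ defines a $\Lambda'$-linear map $\iota_h:B\to\Lambda/\fj^h$. Through $\iota$, the module $V$ is free over $C$, of rank $r$ equal to the length of $W_\fq/pW_\fq$.

\begin{proposition}\label{compare}
Let $W''\subseteq W$ be a fixed submodule such that $(W/W'')_\fq$ has finite length. Put $V''=W''\otimes\hL$ and write $V/V''\cong\bigoplus_{j=1}^rC/p^{e_j}C$. For $0\le a\le2m$ let $N=W/(p^aW''+\fj^hW)$.
\begin{enumerate}
\item[(1)] There is a constant $m_2$ such that $\ell_m(N)\approx\sum_j\ell_m(B/p^{a+e_j}B)$ whenever $a\le m-m_2$.
\item[(2)] If $\fq$ is special, then $\ell(N/I'_mN)\approx q^{d-1}\sum_j(a+e_j)$ for all $a\le 2m$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a $C$-basis $x_1,\dots,x_r$ of $V$ with $V''=\bigoplus p^{e_j}Cx_j$. This property survives small perturbations, and also multiplication of all the $x_j$ by an element of $\Lambda\setminus\fq$. So we may assume $x_j\in W$ and $p^{e_j}x_j\in W''$. Define the $\Lambda'$-linear map
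$$\theta_h:B^r\to W/\fj^hW,\qquad(b_j)\mapsto\sum_j\iota_h(b_j)x_j .$$
It becomes surjective after inverting $\Lambda'\setminus p\Lambda'$.

We first bound its cokernel. Fix a multiple $s\in\Lambda'\setminus p\Lambda'$ of $s_0$ that kills both $\coker\theta_1$ and $\Lambda/(\fj,G^e)$. Since $\theta_h\equiv s_0^{2e(h-1)}\theta_1$ modulo $\fj W$, we have $s^{2eh}W\subseteq\im\theta_h+\fj W$. Since $s^i\in(G^{ei})+\fj$, we have $s^i\fj^iW\subseteq p^iW+\fj^{i+1}W$. Together these give
$$s^{(2e+1)h}\fj^iW\subseteq\im\theta_h+\fj^{i+1}W\qquad(0\le i<h).$$
So $s^u$ kills $\coker\theta_h$, where $u=(2e+1)h^2=O(m^2)$.

Let $U=\bigoplus B/p^{a+e_j}B$. Then $\theta_h$ induces $\theta:U\to N$. After inverting $\Lambda'\setminus p\Lambda'$, both sides become $V/p^aV''$ and $\theta$ becomes an isomorphism. The module $U$ embeds in this localization, so $\theta$ is injective. Also $s^uN\subseteq\theta(U)$. Hence $s^u$ kills the kernel of $N\to V/p^aV''$, and we have maps
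$$s^u\theta:U\to N,\qquad \theta^{-1}s^u:N\to U,$$
whose images contain $s^{2u}N$ and $s^uU$ respectively.

Suppose that $\delta\in\Gamma$ acts on $V/p^aV''$ in the same way as $\iota(\delta\bmod F)$. Then both maps commute with $\delta$ after localization. The second therefore commutes with $\delta$, since $U$ embeds in its localization. So does the first, since $s^u$ kills the kernel of localization on $N$. If this holds for all $\delta\in\Gamma^q$, the maps pass to $U/I_mU$ and $N/I_mN$. There their cokernels are negligible by Lemma \ref{neg}(1), so $\ell_m(U)\approx\ell_m(N)$.

For $\gamma\in\Gamma$, (\ref{iota}) gives $\iota(\gamma\bmod F)=\gamma(1+y)$ with $y\in F\hL$, so that $y^eV\subseteq pV$. If $p^b\ge e$, then $(1+y)^{p^b}$ acts trivially on $V/pV$, and so $(1+y)^q$ acts trivially on $V/p^{m-b}V$. This proves (1) with $m_2=b+\max e_j$.

For (2), both maps are $\Lambda'$-linear, so the same argument gives $\ell(N/I'_mN)\approx\ell(U/I'_mU)$. Here $B=\Lambda'$, so the latter length is $q^{d-1}\sum(a+e_j)$.
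\end{proof}

\begin{proposition}\label{limit}
\begin{enumerate}
\item[(1)] There are real numbers $\beta_\fq(k)$, depending only on $\fq$ and $k\geq0$, and a constant $m_3$, such that $\ell_m(B/p^kB)\approx\beta_\fq(k)q^{d-1}$ for $k\le m-m_3$.
\item[(2)] Let $Q$ be a fixed module, killed by a power of $p$, with $Q_{(p)}=0$. Then $\ell_m(Q)\approx\beta q^{d-1}$ for some real $\beta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\varphi$ be the endomorphism $\gamma\mapsto\gamma^p$ of $\Lambda$. It lifts Frobenius, it satisfies $\varphi(I_m)\Lambda=I_{m+1}$, and $\Lambda$ is free of rank $p^d$ over its image. Therefore
$$\ell_{m+1}\big(\Lambda/(\varphi(F),p^k)\big)=p^d\,\ell_m(B/p^kB).$$
Apply Proposition \ref{compare}(1) at level $m+1$ to $W=W''=\Lambda/(\varphi(F))$. Since $\varphi(F)\equiv F^p$ modulo $p$, we may take $n=1$ and $e=p$; then $r=p$ and $\fj^hW=p^hW$. So the left side is $\approx p\,\ell_{m+1}(B/p^kB)$ for $k\le m-m_3$, with $m_3$ constant. In that range, consecutive terms of the sequence $\ell_m(B/p^kB)/p^{(d-1)m}$ differ by $O(m^4p^{-m})$. Summing from $m$ to infinity proves (1).

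For (2), write $Q=W/W''$, where $W$ is a sum of copies of $\Lambda/(f)$ and $f\notin p\Lambda$ kills $Q$. Apply Lemma \ref{neg}(2), Proposition \ref{compare}(1) with $a=0$, and part (1).
\end{proof}

The next result shows that a prime which is not special produces few summands of large order.

\begin{proposition}\label{tail}
Suppose $\fq$ is not special, and let $A=W/(\fj^hW+I_mW)$. Then
$$\rk(p^kA)=O\big(q^{d-1}p^{-\min(k,m)/d}\big)\qquad(k\ge0).$$
\end{proposition}

\begin{proof}
Since $W/pW$ has dimension at most $d-1$, we have $\rk A=O(q^{d-1})$. So it suffices to prove $\rk(p^{dj+1}A)=O(q^{d-1}p^{-j})$ for $0\le j\le m/2$.

Identify $H=\Gamma^{p^{m-j}}/\Gamma^{p^m}$ with $\Gamma_j$ by means of $\varphi^{m-j}$. For a character $\psi$ of $H$ put $A_\psi=A\otimes_{\ZZ_p[H]}\ZZ_p[\psi]$. Let $\varepsilon_\psi\in\ZZ_p[H]$ be $p^{dj}$ times the idempotent of the Galois class of $\psi$. Then $\varepsilon_\psi A$ is a quotient of $A_\psi$, and $p^{dj}A\subseteq\sum\varepsilon_\psi A$, with one term for each class.

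The element $\varphi^{m-j}(F)$ acts on $A_\psi$ as the scalar $\psi(F)$. It is congruent modulo $p$ to $F^{p^{m-j}}$, which kills $A$ because $p^{m-j}\ge eh$. So $\psi(F)A_\psi\subseteq pA_\psi$. If $\ord_p\psi(F)<1$, then $p=\pi\psi(F)$ with $\pi$ a nonunit of $\ZZ_p[\psi]$. Hence $pA_\psi\subseteq\pi pA_\psi$, and $pA_\psi=0$ by Nakayama's lemma.

Thus $p^{dj+1}A$ lies in the sum of the $\varepsilon_\psi A$ with $\ord_p\psi(F)\ge1$. Each $A_\psi$ is generated over $\ZZ_p[\psi]$ by at most $\ell_{m-j}(W/pW)=O(p^{(d-1)(m-j)})$ elements, and $\rk\ZZ_p[\psi]$ is the size of the class of $\psi$. By Lemma \ref{count},
$$\rk(p^{dj+1}A)=O\big(p^{(d-2)j}p^{(d-1)(m-j)}\big)=O(q^{d-1}p^{-j}).\qedhere$$
\end{proof}

\subsection{The Main Theorem}\label{mainproof}

Let $M$ be a torsion module with a structure, and write $M_{(p)}\cong\bigoplus(\Lambda_{(p)}/p^k)^{a_k}$. Choose $K\ge0$ such that $p^K$ kills $M[p^\infty]$. For $k\ge0$ put
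$$W_k=\ker\big(M\to M_{(p)}/p^kM_{(p)}\big),\qquad N_k=M/W_k,\qquad Z_{\sigma,k}=Y_\sigma\cap W_k .$$
Then $N_k$ is pure, with $\mu(N_k)=\mu_k:=\sum_ja_j\min(j,k)$, and $(W_k/p^kM)_{(p)}=0$. For $k\ge K$ the modules $W_k$ and $Z_{\sigma,k}$ do not depend on $k$, and we call them $W$ and $Z_\sigma$. The module $W$ is killed by an element outside $p\Lambda$. The submodule $W'=p^KM$ has no $p$-torsion, and $p^KW\subseteq W'\subseteq W$. Because $M/W$ is pure, raising the level to $m'$ replaces $Z_\sigma$ by $\nu_{\sigma,m'}Z_\sigma$.

We treat $d=1$ first.

\begin{proposition}\label{one}
Let $d=1$ and $l=\dim M\otimes\QQ_p$. There are integers $n\ge0$ and $c_1,\dots,c_{l-n}$, and integers $b_k$ that vanish for $k>K$, such that for all large $m$
$$A_m\cong\ZZ_p^n\oplus\bigoplus_{k\ge1}(\ZZ/p^k\ZZ)^{a_kq+b_k}\oplus\bigoplus_{i=1}^{l-n}\ZZ/p^{m+c_i}\ZZ .$$
\end{proposition}

\begin{proof}
We may assume that $\cS$ has exactly one element, and we omit it from the notation. Here $W$ is finitely generated over $\ZZ_p$, and $W'$ is free of rank $l$ and has finite index in $W$. After raising the level we may assume $Z\subseteq W'$ and $\omega Z\subseteq p^2Z$. Each ratio $\nu_{j+1}/\nu_j$ is congruent to $p$ modulo $\omega$, so it maps $Z$ onto $pZ$ by Nakayama's lemma. Hence $\nu_mZ=p^{m-m_1}Z$, and there are constants $n$ and $c_i$ with
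\begin{equation}\label{top}
W'/\nu_mZ\cong\ZZ_p^n\oplus\bigoplus_{i=1}^{l-n}\ZZ/p^{m+c_i-K}\ZZ .
\end{equation}

Let $\bar Y$ be the image of $Y$ in $N_k$. It has finite index, and it is filtered by free $\Omega$-modules of total rank $\mu_k$. So $\ell(\bar Y/\nu_m\bar Y)=\mu_k(q-p^{m_1})$. As $\nu_m$ is injective on $N_k$, we also have $W_k\cap\nu_mY=\nu_mZ_k$. Therefore
$$\ell(A_m/p^kA_m)=\mu_k(q-p^{m_1})+\ell(N_k/\bar Y)+\ell\big(W_k/(p^kM+\nu_mZ_k)\big).$$
For $k\le K$, the finite module $W_k/p^kM$ is killed by $\nu_m$ once $m$ is large. For $k\ge K$, the last term is $\ell(W/W')$ plus the length of (\ref{top}) modulo $p^{k-K}$. So for large $m$ and every $k\ge0$,
$$\ell(A_m/p^kA_m)=\mu_kq+\epsilon_k+nk+\sum_i\min(k,m+c_i),$$
where the integers $\epsilon_k$ do not depend on $m$ and are constant for $k\ge K$. Taking second differences in $k$ gives the result, with $b_k=2\epsilon_k-\epsilon_{k-1}-\epsilon_{k+1}$.
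\end{proof}

For the module of Proposition \ref{module} we have $n=1$ and $l=l_0$. This proves Theorem \ref{main}(1).

\medskip
\noindent\textit{Remark:} The $p$-class groups in a $\ZZ_p$-extension of a number field also have the form $A_m$ for large $m$ \cite[Lemma 13.18]{Wa}. So Proposition \ref{one} gives their structure too, whatever the value of $\mu$.

\medskip
Now let $d\ge2$, and let $M$ be as in Proposition \ref{module}. By part (1) of that proposition $W$ has no $p$-torsion, so Section \ref{local} applies to it. Enlarge $\cS$ so that each special $\fq_i$ is $(p,\sigma-1)$ for some $\sigma\in\cS$. For such a pair, $(Z_\sigma/p^2Z_\sigma)_{\fq_i}$ has finite length. After raising the level we may therefore assume that
\begin{equation}\label{level}
g\,\omega_\sigma Z_\sigma\subseteq p^2Z_\sigma\qquad\text{for some }g\in\Lambda\setminus\fq_i .
\end{equation}
Put
$$E_k=W_k\Big/\Big(p^kM+I_mW_k+\sum_\sigma\nu_{\sigma,m}Z_{\sigma,k}\Big).$$
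Theorem \ref{main}(2) will follow from five claims.

\claim{1} There are real numbers $\delta_k$, constant for $k\ge K$, such that for all $k\geq0$
$$\ell(A_m/p^kA_m)\approx\mu_kq^d-\delta_kq^{d-1}+\ell(E_k).$$

\begin{proof}
Write $N=N_k$; only finitely many such modules occur. Let $\bar Y_\sigma$ be the image of $Y_\sigma$ in $N$, and put
$$D_\sigma=\bar Y_\sigma/\omega_\sigma N\cong Y_\sigma/(Z_{\sigma,k}+\omega_\sigma M).$$
We first show that the map $(\nu_{\sigma,m})_\sigma:\bigoplus_\sigma D_\sigma/I_mD_\sigma\to N/I_mN$ has negligible kernel.

For a single $\sigma$, write $\Gamma=\Gamma'\times\langle\sigma\rangle$. The map factors as
$$D_\sigma/I'_mD_\sigma\to N/(\omega_\sigma,I'_m)N\xrightarrow{\ \nu_{\sigma,m}\ }N/I_mN .$$
The two kernels are quotients of $\Tor_1^{\Lambda'}(N/\bar Y_\sigma,\Lambda'/I'_m)$ and of $\Tor_1^\Lambda(N,\Lambda/(\nu_{\sigma,m},I'_m))$. Both have length $O(q^{d-2})$ by Lemma \ref{pure}, applied over $\Lambda'$ in the first case. Now let $(x_\sigma)$ lie in the kernel of the sum, and put $g_\sigma=\prod_{\sigma'\ne\sigma}\omega_{\sigma'}$. Then $g_\sigma x_\sigma$ lies in the kernel for $\sigma$ alone. The kernel of $g_\sigma$ on $D_\sigma/I_mD_\sigma$ has length $\ell_m(D_\sigma/g_\sigma D_\sigma)=O(q^{d-2})$. This proves the assertion.

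Let $S\supseteq S'$ be the images of $\sum\nu_{\sigma,m}Y_\sigma$ and $\sum\nu_{\sigma,m}Z_{\sigma,k}$ in $M/(p^k,I_m)M$. The map above factors through a surjection onto $S/S'$. So $\ell(S/S')\approx\sum_\sigma\ell_m(D_\sigma)\approx\delta_kq^{d-1}$ for some $\delta_k$, by Proposition \ref{limit}(2). By Lemma \ref{pure}, the map
$$W_k/(p^kM+I_mW_k)\to M/(p^k,I_m)M$$
has negligible kernel, and its cokernel has length $\ell_m(N)\approx\mu_kq^d$. So the quotient of $M/(p^k,I_m)M$ by $S'$ has length $\approx\mu_kq^d+\ell(E_k)$. Its quotient by $S$ is $A_m/p^kA_m$, and the claim follows.
\end{proof}

\claim{2} For each $k\le K$ there is a real number $\beta_k$ with $\ell(E_k)\approx\beta_kq^{d-1}$.

\begin{proof}
Let $Q=W_k/p^kM$ and $\sigma\in\cS$. The localization of $Q$ at $(p,\sigma-1)$ has finite length. So there is a fixed $g\notin(p,\sigma-1)$ with $g\nu_{\sigma,m}Q=0$ for all large $m$. The image of $\nu_{\sigma,m}Z_{\sigma,k}$ in $Q/I_mQ$ is then a quotient of $Z_{\sigma,k}/(p^k,\omega_\sigma,g,I_m)Z_{\sigma,k}$, which has length $O(q^{d-2})$. Hence $\ell(E_k)\approx\ell_m(Q)$, and Proposition \ref{limit}(2) applies.
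\end{proof}

For $K\le k\le2m$ we have $p^kM=p^{k-K}W'$, and Lemma \ref{neg}(2) gives $\ell(E_k)\approx\sum_i\ell(E_k/\fj_i^hE_k)$. Fix $\fq=\fq_i$. If $\sigma-1\notin\fq$, the image of $\nu_{\sigma,m}Z_\sigma$ in $W/(\fj^hW+I_mW)$ is killed by $\omega_\sigma\notin\fq$, so it is negligible by Lemma \ref{neg}(1). Let $E_k^\fq$ be the module obtained from $E_k/\fj^hE_k$ by omitting these relations. Then
\begin{equation}\label{split}
\ell(E_k)\approx\sum_\fq\ell(E_k^\fq)\qquad(K\le k\le2m).
\end{equation}

\claim{3} If $\fq$ is not special, there are real numbers $0\le\rho_\fq(k)=O(p^{-k/d})$ such that
$$\ell(E_k^\fq)-\ell(E_{k-1}^\fq)=\rho_\fq(k)q^{d-1}+O(q^{d-1-1/d})\qquad(K<k\le2m).$$

\begin{proof}
Let $A=W/(\fj^hW+I_mW)$, and let $A'$ be the image of $W'$ in $A$. Then $E_k^\fq=A/p^{k-K}A'$, so the left side equals $\rk(p^{k-K-1}A')$. By Proposition \ref{tail} it is $O(q^{d-1}p^{-\min(k,m)/d})$.

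On the other hand, apply Propositions \ref{compare}(1) and \ref{limit}(1) with $W''=W'$. They give a constant $m_4$ such that, for $k\le m-m_4$, the left side is $\approx\rho_\fq(k)q^{d-1}$, where
\begin{equation}\label{rho}
\rho_\fq(k)=\sum_{j=1}^r\big(\beta_\fq(k-K+e_j)-\beta_\fq(k-K-1+e_j)\big).
\end{equation}
Letting $m\to\infty$ with $k$ fixed shows that $0\le\rho_\fq(k)=O(p^{-k/d})$. Negligible quantities are $O(q^{d-1-1/d})$, so the claim holds for $k\le m-m_4$. For larger $k$, the left side and $\rho_\fq(k)q^{d-1}$ are both $O(q^{d-1-1/d})$.
\end{proof}

\claim{4} If $\fq=(p,\sigma-1)$ is special, there are integers $c_{\fq,1},\dots,c_{\fq,r}$ such that
$$\ell(E_k^\fq)-\ell(E_{k-1}^\fq)\approx\#\{j:k\le m+c_{\fq,j}\}\,q^{d-1}\qquad(K<k\le2m).$$

\begin{proof}
Write $Z=Z_\sigma$, $\nu=\nu_{\sigma,m}$ and $b=m-m_1$. Since $Z\supseteq\omega_\sigma W$,
$$E_k^\fq=W/(p^{k-K}W'+\nu Z+\fj^hW+I'_mW).$$
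By (\ref{level}), $\eta=g\omega_\sigma/p^2$ is an endomorphism of $Z$. The element $\nu$ is a product of $b$ factors, each congruent to $p$ modulo $\omega_\sigma$. So on $Z$ we have $g^b\nu=p^b(g^b+py)$ with $y\in\Lambda[\eta]$. In this commutative ring $g^b+py$ divides $g^{bh}$ modulo $p^h$. Therefore
$$g^b\nu Z\subseteq p^bZ,\qquad g^{bh}p^bZ\subseteq\nu Z+p^hW .$$
By Lemma \ref{neg}(1), replacing $\nu Z$ by $p^bZ$ changes $\ell(E_k^\fq)$ by a negligible amount.

Now $p^{k-K}W'+p^bZ=p^aW''$ with $a=\min(k-K,b)$, where $W''$ is $W'+p^iZ$ or $p^iW'+Z$ for some $i\ge0$. By Proposition \ref{module}(3), $(W/Z)_\fq$ has finite length. So there are $i_0\ge K$ and $g'\notin\fq$ with $g'p^{i_0}W\subseteq Z$. Let $i\ge i_0$. In the first case $W''=W'$. In the second case $g'W''\subseteq Z\subseteq W''$, and Lemma \ref{neg}(1) lets us replace $W''$ by $Z$, which has the same localization at $\fq$. Only finitely many submodules $W''$ now occur, so Proposition \ref{compare}(2) holds uniformly for them. With $V'=W'\otimes\hL$ and $V_Z=Z\otimes\hL$, it gives
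$$\ell(E_k^\fq)\approx q^{d-1}\operatorname{length}_\cO\big(V/(p^{k-K}V'+p^bV_Z)\big).$$

For large $m$ we have $p^bV_Z\subseteq V'$. By the theory of elementary divisors there are constants $c_{\fq,j}$ with
\begin{equation}\label{shifts}
V'/p^bV_Z\cong\bigoplus_{j=1}^r\cO/p^{m+c_{\fq,j}-K}\cO .
\end{equation}
So the length above is a constant plus $\sum_j\min(k,m+c_{\fq,j})$. The claim follows on taking differences.
\end{proof}

\claim{5} For $\fq=(p,P)$, the rank $r$ is the multiplicity of $P$ in $\Theta_0\bmod p$.

\begin{proof}
On $\Lambda_\fq$-modules $T$ killed by an element prime to $p$, consider $\operatorname{length}(T/pT)-\operatorname{length}(T[p])$. This function is additive and vanishes on modules of finite length. On $\Lambda_\fq/(g)$ it is the multiplicity of $P$ in $g\bmod p$. On $W_\fq$ it equals $r$. Since $W$ and $M$ agree at every height one prime other than $(p)$, the characteristic element of $W$ is $\Theta_0$, and the claim follows.
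\end{proof}

By Claim 5 there are exactly $\lambda$ integers $c_{\fq,j}$ in all; call them $c_1,\dots,c_\lambda$. Define
$$\rho_k=\begin{cases}(\beta_k-\delta_k)-(\beta_{k-1}-\delta_{k-1})-\lambda&\text{if }1\le k\le K,\\[2pt] \sum_{\fq\text{ not special}}\rho_\fq(k)&\text{if }k>K.\end{cases}$$
Claims 1--4 and (\ref{split}) give, for $1\le k\le2m$,
\begin{equation}\label{ranks}
r_k(A_m)=(\mu_k-\mu_{k-1})q^d+\big(\rho_k+\#\{i:k\le m+c_i\}\big)q^{d-1}+O(q^{d-1-1/d}).
\end{equation}
For $k\ge2m$ the main terms are $O(q^{d-1-1/d})$, and $0\le r_k(A_m)\le r_{2m}(A_m)$. So (\ref{ranks}) holds for all $k\geq1$. By (\ref{interlace}) and Proposition \ref{module}(2), it also holds with $\J_p(X_m)$ in place of $A_m$.

Subtract the formula for $k+1$ from the formula for $k$. Since $2\mu_k-\mu_{k-1}-\mu_{k+1}=a_k$, we obtain Theorem \ref{main}(2) with $b_k=\rho_k-\rho_{k+1}$. \qed

\begin{Corollary}\label{cor}
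Let $d\ge2$.
\begin{enumerate}
\item[(1)] If $p\nmid\Theta$, the $b_k$ depend only on $\Theta\bmod p$. They all vanish if every irreducible factor of $\Theta\bmod p$ is special.
\item[(2)] If the tower is unbranched, then
$$\ord_p|\J_p(X_m)|=\mu p^{dm}+\Big(\lambda m+\sum_ic_i+\sum_kkb_k\Big)p^{(d-1)m}+O\big(mp^{(d-1-1/d)m}\big).$$
In particular $\sum kb_k$ is rational.
\end{enumerate}
\end{Corollary}

\begin{proof}
In (1) we may take $K=0$, so that $W'=W=M$ and every $e_j=0$. Now use (\ref{rho}) and Claim 5.

For (2) we use \cite[Theorem 2.8]{CM}: for a finitely generated torsion $\Lambda$-module $M$ there is a constant $c_0$ such that $p^{dm+c_0}$ kills the torsion subgroup of $M/I_mM$ for all $m$. Here that subgroup is $\J_p(X_m)$. Sum (\ref{ranks}) over $k\le dm+c_0$, and note that $\sum\rho_k=\sum kb_k$. Rationality follows by comparison with the rational polynomial of \cite{DV,KM}.
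\end{proof}

\begin{exmp}
Let $X$ have one vertex and two loops, whose voltages $x,y$ form a basis of $\Gamma\cong\ZZ_p^2$. In the unbranched tower, $X_m$ is the $p^m\times p^m$ square grid on a torus. Here $\Theta=4-x-x^{-1}-y-y^{-1}$, and every $a_k$ is zero.

Let $p=2$. Modulo $2$, $\Theta$ is a unit times $(xy^{-1}-1)(xy-1)$. So $\lambda=2$ and every $b_k$ is zero. With $\sigma=xy^{-1}$ we have
$$\Theta=4-(1+\sigma)(y+\sigma^{-1}y^{-1}),$$
and the last factor is a unit at $(2,\sigma-1)$. Thus $\sigma$ acts on $V\cong\cO$ as $-1+4u$ with $u$ a unit, and $\sigma^{2^m}-1$ has valuation $m+2$. By (\ref{shifts}) and symmetry, $c_1=c_2=2$. By (\ref{ranks}), $\J_2(X_m)$ has $2^{m+1}+O(2^{m/2})$ cyclic summands, and all but $O(2^{m/2})$ of them have order exactly $2^{m+2}$.

Let $p$ be odd. Under any surjection $\Gamma\to\ZZ_p$, the coefficient of the identity in the image of $\Theta$ is $2$ or $4$. Distinct group elements are linearly independent in $\FF_p[[\ZZ_p]]$, so this image is nonzero modulo $p$. Hence no factor is special and $\lambda=0$. By (\ref{ranks}), only $O(p^{m-k/2}+p^{m/2})$ summands have order greater than $p^k$.
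\end{exmp}

\begin{exmp}
In an unbranched $\ZZ_p^d$-tower, if $\rk\J_p(X_m)=o(|\Gamma_m|)$ then $\mu=0$, and so $\ord_p|\J_p(X_m)|=o(|\Gamma_m|)$. We show that this fails for a nonabelian voltage group.

Let $p$ be odd. Let $G_m$ be the group of upper unitriangular $3\times3$ matrices over $\ZZ/q\ZZ$, with standard generators $x,y$. Put $c=2p$ and $w=2p(p-2)$. Let $X$ have two vertices. At each vertex place one loop with voltage $x$ and $c$ loops with voltage $xy$. Join the vertices by $w$ edges with voltage $1$, $c$ edges with voltage $y$, and $c$ edges with voltage $y^{-1}$. The derived graphs $X_m$, with groups $G_m$, are connected and form a tower.

Interchanging the two vertices splits the Laplacian over $\ZZ_p$ into the right multiplications on $\ZZ_p[G_m]$ by
$$L_\pm=2+4c+w-x-x^{-1}-c\big(xy+(xy)^{-1}\big)\mp\big(w+cy+cy^{-1}\big).$$
Both are congruent to $-x^{-1}(1-x)^2$ modulo $p$, so $\rk\J_p(X_m)=4q^2-1$ for $m\ge1$. The summand $\ZZ_p$ of the cokernel comes from $L_+$. Hence $\coker L_-$ is a direct summand of $\J_p(X_m)$.

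Since $2w+4c=c^2$, we have $L_-=ff^*$, where $f=c+(1-x)y$ and $*$ inverts group elements. For each primitive $q$-th root of unity, $G_m$ has an irreducible representation of degree $q$ with the corresponding central character. In it, the eigenvalues of $x$ are all the $q$-th roots of unity, and $y$ permutes the eigenlines cyclically. So $(1-x)y$ is nilpotent and $f$ has determinant $c^q$. These $(1-1/p)q$ representations each occur $q$ times in the regular representation, and the remaining determinants are algebraic integers. As $f^*$ acts by the transpose of $f$, we conclude that
$$\ord_p|\J_p(X_m)|\ge2\Big(1-\frac1p\Big)|G_m|,\qquad\text{although}\qquad\rk\J_p(X_m)<4|G_m|^{2/3}.$$
In particular some cyclic summand has order at least $p^{q/3}$, far beyond the orders $p^{m+c_i}$ of Theorem \ref{main}.
\end{exmp}

\begin{thebibliography}{99}
\bibitem{Bo} N. Bourbaki, \emph{Commutative Algebra, Chapters 1--7}, Springer, 1989.
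\bibitem{Ch} C.-L. Chai, A rigidity result for $p$-divisible formal groups, \emph{Asian J. Math.} 12 (2008), 193--202.
\bibitem{CM} A. Cuoco and P. Monsky, Class numbers in $\ZZ_p^d$-extensions, \emph{Math. Ann.} 255 (1981), 235--258.
\bibitem{DV} S. DuBose and D. Valli\`eres, On $\ZZ_\ell^d$-towers of graphs, \emph{Algebr. Comb.} 6 (2023).
\bibitem{GV} R. Gambheera and D. Valli\`eres, Iwasawa theory for branched $\ZZ_p$-towers of finite graphs, arXiv:2404.05131.
\bibitem{Go} S. R. Gonet, Iwasawa theory of Jacobians of graphs, \emph{Algebr. Comb.} 5 (2022); arXiv:2106.11221.
\bibitem{GJ} M. Grandet and J.-F. Jaulent, Sur la capitulation dans une $\ZZ_\ell$-extension, \emph{J. Reine Angew. Math.} 362 (1985), 213--217.
\bibitem{HMM} C. Huneke, M. McDermott and P. Monsky, Hilbert--Kunz functions for normal rings, \emph{Math. Res. Lett.} 11 (2004), 539--546.
\bibitem{Iw} K. Iwasawa, On $\Gamma$-extensions of algebraic number fields, \emph{Bull. Amer. Math. Soc.} 65 (1959), 183--226.
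\bibitem{Ka} T. Kataoka, An Iwasawa-type asymptotic formula for multiple $\ZZ_p$-coverings of graphs, arXiv:2606.03579.
\bibitem{KM} S. Kleine and K. M\"uller, On the growth of the Jacobians in $\ZZ_p^l$-voltage covers of graphs, arXiv:2211.09763.
\bibitem{KuM} D. Kundu and K. M\"uller, Iwasawa theory of graphs and their duals, arXiv:2410.11704.
\bibitem{MV} K. McGown and D. Valli\`eres, On abelian $\ell$-towers of multigraphs III, \emph{Ann. Math. Qu\'e.} 48 (2024).
\bibitem{Mo1} P. Monsky, On $p$-adic power series, \emph{Math. Ann.} 255 (1981), 217--227.
\bibitem{Mo2} P. Monsky, $p$-ranks of class groups in $\ZZ_p^d$-extensions, \emph{Math. Ann.} 263 (1983), 509--514.
\bibitem{Mo3} P. Monsky, Fine estimates for the growth of $e_n$ in $\ZZ_p^d$-extensions, \emph{Adv. Stud. Pure Math.} 17 (1989), 309--330.
\bibitem{Rect} \emph{Rectangular sandpile rings and their $p$-primary structure}, arXiv:2612.16423.
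\bibitem{So} I. Souza, Rank functions, $\ZZ_p$-extensions and class numbers, arXiv:2610.37490.
\bibitem{Wa} L. Washington, \emph{Introduction to Cyclotomic Fields}, 2nd ed., Springer, 1997.
\end{thebibliography}

\end{document}
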